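\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\bw{\operatorname{bw}}
\newcommand\co[1]{\overline{#1}}
\newcommand\PP{\mathcal P}

\title{A short proof that branch-width of connectivity functions\\ is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen and Oum proved that, for a connectivity function on $n$ elements that can be evaluated in time $\gamma$, a branch-decomposition of width at most $k$ can be found or ruled out in time $2^{O(k)}\gamma n^6\log n+2^{O(k^2)}\gamma n$.
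We give a simpler proof, with the running time $2^{O(k^2)}(\gamma+n)n^4$, which implies their bound.
Call a cut of order $j$ thick if each side has more than $3^j$ elements.
We restrict the function to an arbitrary set of $3^{k+1}+1$ elements, find a thick cut of minimum order there, and show that the whole instance can be split along its extension.
The proof needs no approximation algorithm, no iterative compression, and no titanic sets.
The only result used without proof is submodular function minimization.
\end{abstract}

\section{Introduction}\label{sec:intro}
Hlin\v{e}n\'y~\cite{Hlineny} asked in 2005 for the parameterized complexity of branch-width when the input is a matroid with a rank oracle.
Korhonen and Oum~\cite{KO} recently showed that the problem is fixed-parameter tractable, even for arbitrary connectivity functions.
This paper gives a simpler proof of their theorem.

A function $f\colon 2^V\to\mathbb Z$ on the subsets of a finite set $V$ is a \emph{connectivity function} if $f(\emptyset)=0$ and, for all $X,Y\subseteq V$,
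\begin{enumerate}[label=\rm(\roman*)]
    \item (symmetry) $f(X)=f(V-X)$, and
    \item (submodularity) $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$.
\end{enumerate}
A \emph{branch-decomposition} of $f$ is a tree with all degrees $1$ or $3$ whose leaves are identified with the elements of $V$.
Deleting an edge divides the leaves into two sets, the \emph{sides} of that edge.
The \emph{width} of the decomposition is the largest value of $f$ on a side of an edge, and the \emph{branch-width} $\bw(f)$ is the least possible width~\cite{RS,OS06}.

\begin{theorem}[Korhonen and Oum~\cite{KO}]\label{thm:ko}
    Given an integer $k\ge0$ and a connectivity function $f$ on $n>1$ elements that can be evaluated in time $\gamma$, one can find a branch-decomposition of $f$ of width at most $k$, or conclude that $\bw(f)>k$, in time $2^{O(k)}\gamma n^6\log n+2^{O(k^2)}\gamma n$.
\end{theorem}

We prove the following form of it.
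Throughout, $\gamma\ge 1$, and $k$ is read as $\max(k,1)$ inside $O(\cdot)$.

\begin{theorem}\label{thm:main}
    The task of Theorem~\ref{thm:ko} can be carried out deterministically in time $2^{O(k^2)}(\gamma+n)n^4$.
\end{theorem}

This implies Theorem~\ref{thm:ko}.
Indeed, $(\gamma+n)n^4\le 2\gamma n^5$ and $cn^5\le n^6+c^6$ for every $c>0$, so our running time is at most $O(\gamma n^6)+2^{O(k^2)}\gamma$.
Part of the gain in the exponent of $n$ comes merely from quoting a different bound for submodular minimization.

Before~\cite{KO}, the known algorithms for general connectivity functions included a fixed-parameter approximation~\cite{OS06} and an exact algorithm with running time $\gamma n^{O(k)}$~\cite{OS07}, both due to Oum and Seymour.
Faster algorithms exist in special cases, such as matroids represented over a finite field~\cite{CKO}.
Korhonen and Oum split the instance along \emph{safe} cuts, those that occur in some optimal decomposition, until the pieces have $2^{O(k)}$ elements and the exact algorithm is affordable.
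To get a safe cut, they first compute an approximate decomposition, by~\cite{OS06} or by iterative compression.
They then modify one of its cuts until both sides are \emph{titanic}, testing this property by a branching algorithm that covers a polymatroid with three flats.
Finally, they prove that the cut is safe by an orientation argument that extends a lemma of Geelen, Gerards, Robertson, and Whittle~\cite{GGRW}.

We keep their recursion and replace the way in which safe cuts are defined, found, and justified.
The new point is that a safe cut can be read off from an \emph{arbitrary} set of $3^{k+1}+1$ elements.
We therefore need no initial decomposition, and we can afford to search by enumeration.

Several ideas are borrowed.
Trading one unit of order for a factor $3$ in size comes from~\cite[Proposition~4.1]{KO}, where it is traced to Korhonen~\cite{Korhonen}.
Branched sets and size bounds exponential in the order appear in~\cite{GGRW}.
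Recursing on small cuts with two large sides is familiar from algorithms for graph cut problems~\cite{KT,CCHPP}.
The restriction $f_W$ below comes from the interpolation of~\cite{OS06}, which~\cite{KO} uses for iterative compression.
Describing a cut by few terminals is an idea of~\cite{OS07}.
Proposition~\ref{prop:find} also follows from a much more general theorem of Oum and Soko\l{}owski~\cite{OSok}, but the case we need has a short direct proof.

\paragraph{Outline of the algorithm.}
Take any $W\subseteq V$ with $\abs{W}=3^{k+1}+1$.
Among the sets $A\subseteq V$ such that both $A$ and $V-A$ contain more than $3^{f(A)}$ elements of $W$, choose one that minimizes $f(A)$.
If $\bw(f)\le k$, then such a set exists, and the minimality alone shows that it is a side of an edge in some decomposition of width at most $k$.
Finding $A$ is a problem about a connectivity function on $W$, and it takes $\abs{W}^{O(k)}=2^{O(k^2)}$ submodular minimizations.
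We split along $A$ and recurse.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects standard facts.
Section~\ref{sec:split} shows that the cut above is safe, Section~\ref{sec:find} finds it, and Section~\ref{sec:algorithm} deduces Theorem~\ref{thm:main}.
As in~\cite{KO}, the small pieces are solved by the algorithm of~\cite{OS07}.
We include a proof of that algorithm in Section~\ref{sec:small}, which can be skipped by a reader willing to cite it.
Section~\ref{sec:conclusion} contains some remarks.

\section{Preliminaries}\label{sec:prelim}
Fix an integer $k\ge0$ and a connectivity function $f$ on a set $V$ of size $n>1$, evaluated in time $\gamma$.
We write $\co X=V-X$.
We call a set $X\subseteq V$ a \emph{cut}, with \emph{sides} $X$ and $\co X$ and \emph{order} $f(X)$.
Orders are non-negative, since $2f(X)=f(X)+f(\co X)\ge f(\emptyset)+f(V)=0$.

For $v\notin X$, submodularity gives $f(X\cup\{v\})\le f(X)+f(\{v\})$, and passing to complements gives $f(X)\le f(X\cup\{v\})+f(\{v\})$.
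If a singleton has order more than $k$, then $\bw(f)>k$.
Otherwise the following theorem applies to $f$ with $F=k+1$, also when some elements are forced into or out of the set.

\begin{theorem}[see Dadush, V\'egh, and Zambelli~{\cite[Theorem~2.6]{DVZ}}]\label{thm:sfm}
    Let $h$ be an integer-valued submodular function on $m$ elements, evaluated in time $\gamma$, such that adding an element to a set changes $h$ by at most $F\ge1$ in absolute value.
    Then a minimizer of $h$ can be found in time $O(F^2m^3(\gamma+m))$.
\end{theorem}

The cited form gives additive error $O(\delta L)$ in time $O((m^2\gamma+m^3)/\delta^2)$, where $L\le F\sqrt m$ is the largest Euclidean norm in the base polytope of $h-h(\emptyset)$.
Taking $\delta$ to be a small constant times $1/(F\sqrt m)$ makes the error less than $1$.

The next theorem is proved in Section~\ref{sec:small}.

\begin{theorem}[Oum and Seymour~\cite{OS07}]\label{thm:xp}
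    In time $\gamma n^{O(k)}$, one can find a branch-decomposition of $f$ of width at most $k$ or conclude that $\bw(f)>k$.
\end{theorem}

\paragraph{Minimum cuts.}
For disjoint $S,T\subseteq V$, an \emph{$(S,T)$-cut} is a set $Z$ with $S\subseteq Z\subseteq\co T$.
Let $\kappa(S,T)$ be the least order of an $(S,T)$-cut, and call the $(S,T)$-cuts of this order \emph{minimum}.
The function $\kappa$ is symmetric and nondecreasing in each argument.
By submodularity, unions and intersections of minimum $(S,T)$-cuts are minimum $(S,T)$-cuts.
So there is a largest one,
\[
    M(S,T)=\{v\in\co T:\kappa(S\cup\{v\},T)=\kappa(S,T)\},
\]
and a smallest one, $\co{M(T,S)}$.
Each is computed by $O(n)$ submodular minimizations.

Let $\PP$ be the set of pairs $(S,T)$ of disjoint subsets of $V$ with $\abs S,\abs T,\kappa(S,T)\le k$.
Then $\abs\PP\le(n+1)^{2k}$.

\begin{lemma}\label{lem:terminals}
    \begin{enumerate}[label=\rm(\roman*)]
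        \item For disjoint $X,T\subseteq V$, there is $S\subseteq X$ with $\abs S\le\kappa(S,T)=\kappa(X,T)$ and $X\subseteq M(S,T)$.
        \item Every cut of order at most $k$ is a minimum $(S,T)$-cut for some $(S,T)\in\PP$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (i) Start with $S=\emptyset$ and, while $X-M(S,T)$ has an element, add one to $S$.
    Each step increases $\kappa(S,T)$, so $\abs S\le\kappa(S,T)$.
    At the end $M(S,T)$ is an $(X,T)$-cut, so $\kappa(S,T)=\kappa(X,T)$.

    (ii) For a cut $A$, apply (i) to $(A,\co A)$ to get $S\subseteq A$, and then to $(\co A,S)$ to get $T\subseteq\co A$.
    We obtain $\abs S,\abs T\le\kappa(S,T)=\kappa(S,\co A)=f(A)$.
\end{proof}

\paragraph{Branched sets.}
A set $X\subseteq V$ is \emph{branched} if $f(X)\le k$ and either $\abs X\le 1$ or $X$ is the union of two disjoint nonempty branched sets.
Unfolding this definition gives a \emph{tree for $X$}: a binary tree with root $X$, whose nodes are sets of order at most $k$.
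Note that a disjoint union of two branched sets is branched if its order is at most $k$.

In a branch-decomposition of width at most $k$, both sides of each edge are branched.
Conversely, for $\emptyset\ne A\subsetneq V$, joining the roots of trees for $A$ and $\co A$ yields such a decomposition.
In particular, $\bw(f)\le k$ if and only if $V$ is branched.
As in~\cite{KO}, let $f\lhd\co A$ be the connectivity function obtained by merging $\co A$ into a single element.
Its branch-decompositions of width at most $k$ are the trees for $A$ with one extra leaf attached to the root.
Hence
\begin{equation}\label{eq:merge}
    A\text{ is branched}\iff\bw(f\lhd\co A)\le k.
\end{equation}

\begin{lemma}\label{lem:balanced}
    If $\bw(f)\le k$ and $D\subseteq V$ has at least two elements, then $V$ has a partition into two branched sets, each containing at least $\abs D/3$ elements of $D$.
\end{lemma}
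\begin{proof}
    In a decomposition of width at most $k$, let $X$ be an inclusion-minimal side of an edge with $\abs{X\cap D}\ge\abs D/3$.
    Either $X$ is a singleton or it is the union of two smaller sides.
    In both cases $\abs{X\cap D}\le 2\abs D/3$, so $(X,\co X)$ is as required.
\end{proof}

\begin{lemma}\label{lem:trim}
    Let $X$ be branched and let $Z\subseteq V$ satisfy $f(Z\cup X')\ge f(Z)$ for all $X'\subseteq X$.
    Then $X\cap Z$ is branched.
\end{lemma}
\begin{proof}
    For $X'\subseteq X$, we have $f(X'\cap Z)\le f(X')+f(Z)-f(Z\cup X')\le f(X')$.
    So we may intersect every node of a tree for $X$ with $Z$, and discard the empty and the repeated sets.
\end{proof}

\section{Splitting along a thick cut}\label{sec:split}
A cut of order $j$ is \emph{thick} if each of its sides has more than $3^j$ elements.
For $W\subseteq V$, define the \emph{restriction} $f_W\colon 2^W\to\mathbb Z$ by
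\[
    f_W(C)=\min\{f(A):A\subseteq V,\ A\cap W=C\},
\]
and call a set $A$ attaining the minimum an \emph{extension} of $C$.
The restriction is a connectivity function.
Indeed, $f_W(\emptyset)=0$, symmetry follows by complementing an extension, and submodularity follows by taking the union and the intersection of two extensions.

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:safe}
    Suppose that $\bw(f)\le k$, and let $W\subseteq V$ have more than $3^{k+1}$ elements.
    Then $f_W$ has a thick cut of order at most $k$.
    If $C$ is a thick cut of $f_W$ of minimum order and $A$ is an extension of $C$, then $A$ and $\co A$ are both branched.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:balanced}, $f$ has a cut of order at most $k$ with more than $3^k$ elements of $W$ on each side.
    Its intersection with $W$ is a thick cut of $f_W$ of order at most $k$.

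    Now let $j=f_W(C)=f(A)\le k$ and $D=W-C$, so that $\abs C,\abs D>3^j$.
    By Lemma~\ref{lem:balanced}, $V$ has a partition into branched sets $X$ and $Y$, each containing more than $3^{j-1}$ elements of $D$.
    For any $X'\subseteq X$, the set $C'=(A\cup X')\cap W$ contains $C$ and avoids $Y\cap D$.
    Thus both $C'$ and $W-C'$ have more than $3^{j-1}$ elements.
    Since $f_W$ has no thick cut of order less than $j$, it follows that
    \[
        f(A\cup X')\ge f_W(C')\ge j=f(A).
    \]
    By Lemma~\ref{lem:trim}, $X\cap A$ is branched, and in the same way so is $Y\cap A$.
    These two sets partition $A$ and $f(A)\le k$, so $A$ is branched.
    The same argument applies to $\co A$, which is an extension of $D$.
\end{proof}

\section{Finding a thick cut}\label{sec:find}
We will search for thick cuts only in $f_W$, so a running time with $k$ in the exponent is good enough.

\begin{proposition}\label{prop:find}
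    Suppose that $n>3^{k+1}$ and that all singletons have order at most $k$.
    In time $\gamma n^{O(k)}$, we can find a thick cut of $f$ of minimum order or conclude that no thick cut has order at most $k$.
\end{proposition}
\begin{proof}
    By Lemma~\ref{lem:terminals}(ii), it suffices to find, for each $(S,T)\in\PP$, a thick minimum $(S,T)$-cut if there is one.
    Let $q=3^{\kappa(S,T)}$, so that $n>3q$.
    For each $v\in M(S,T)$, compute the smallest minimum $(S\cup\{v\},T)$-cut $L_v$.
    It is the smallest minimum $(S,T)$-cut containing $v$.
    Keep $L_v$ if $\abs{\co{L_v}}>q$.

    If a minimum $(S,T)$-cut $A$ is thick, then $v\in L_v\subseteq A$ for all $v\in A$, so all these sets $L_v$ are kept.
    We may therefore assume that the kept sets cover more than $q$ elements.
    If one of them has more than $q$ elements, then it is thick.
    Otherwise, unite them one at a time until the union has more than $q$ elements.
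    This union is a minimum $(S,T)$-cut with at most $2q<n-q$ elements, so it is thick.
\end{proof}

\section{Algorithm}\label{sec:algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The algorithm is recursive.
    To \emph{reject} means to report that $\bw(f)>k$.
    \begin{enumerate}[label=\rm(\arabic*)]
        \item If a singleton has order more than $k$, reject.
        If $n\le 3^{k+1}$, answer by Theorem~\ref{thm:xp}.
        \item Take any $W\subseteq V$ of size $3^{k+1}+1$ and apply Proposition~\ref{prop:find} to $f_W$, noting that $f_W(\{v\})\le f(\{v\})\le k$.
        If $f_W$ has no thick cut of order at most $k$, reject.
        Otherwise compute an extension $A$ of a thick cut of minimum order.
        \item Recurse on $f\lhd\co A$ and $f\lhd A$.
        If either call rejects, reject.
        Otherwise the calls give trees for $A$ and $\co A$, and we join their roots.
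    \end{enumerate}

    Both sides of $A$ have at least two elements.
    So the sizes $n_1,n_2$ of the two new instances satisfy $n_1,n_2\ge3$ and $(n_1-2)+(n_2-2)=n-2$.
    Hence the algorithm stops after at most $2n$ calls in total.
    Any decomposition that it returns has width at most $k$.
    If $\bw(f)\le k$, then by Proposition~\ref{prop:safe} and \eqref{eq:merge}, step (2) does not reject and both new instances have branch-width at most $k$.
    By induction, the algorithm does not reject in this case.

    Every function in the recursion arises from the input by merging elements, so it can be evaluated in time $O(\gamma+n)$.
    By Theorem~\ref{thm:sfm}, a value of $f_W$, together with an extension, can be computed in time $O(k^2n^3(\gamma+n))$.
    Theorem~\ref{thm:xp} and Proposition~\ref{prop:find} are applied only to ground sets of size at most $3^{k+1}+1$, where they cost $2^{O(k^2)}$ times as much as one evaluation.
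    Thus each call takes time $2^{O(k^2)}(\gamma+n)n^3$ apart from its recursive calls, and the total is $2^{O(k^2)}(\gamma+n)n^4$.
\end{proof}

\section{Solving small instances}\label{sec:small}
We now derive Theorem~\ref{thm:xp} from the lemmas of Section~\ref{sec:prelim}.
The algorithm and the uncrossing argument are essentially those of Oum and Seymour~\cite{OS07}, phrased without loose tangles.

\begin{lemma}\label{lem:union}
    Let $X$ and $Y$ be branched, let $S\subseteq X\cup Y$, and let $Z$ be a minimum $(S,\co{X\cup Y})$-cut.
    If $f(Z)\le k$, then $Z$ is branched, and a tree for $Z$ can be built from trees for $X$ and $Y$ with one submodular minimization.
    In particular, $X\cup Y$ is branched if $f(X\cup Y)\le k$.
\end{lemma}
\begin{proof}
    Let $P$ be a minimum $(X-Y,\co X)$-cut.
    For $X'\subseteq X$ and $Y'\subseteq Y$, the sets $P\cup X'$ and $P-Y'$ are also $(X-Y,\co X)$-cuts.
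    So $f(P\cup X')\ge f(P)$ and $f(\co P\cup Y')=f(P-Y')\ge f(\co P)$.
    By Lemma~\ref{lem:trim}, the sets $P$ and $Y-P$, which partition $X\cup Y$, are branched.
    Since $f(Z\cup U)\ge f(Z)$ for all $U\subseteq X\cup Y$, the same lemma shows that their intersections with $Z$ are branched.
    Hence $Z$ is branched.
    For the last assertion, take $S=X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xp}]
    We may assume that all singletons have order at most $k$.
    For each pair $p\in\PP$, we store a branched set $U_p$, together with a tree for it, such that $U_p$ is empty or a minimum $p$-cut.
    To \emph{insert} a branched set $Z$, replace $U_p$ by $U_p\cup Z$ for every $p\in\PP$ for which $Z$ is a minimum $p$-cut.
    The new set is a minimum $p$-cut, and so it is branched by Lemma~\ref{lem:union}.
    By Lemma~\ref{lem:terminals}(ii), $Z$ is afterwards contained in a stored set.

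    Start with all $U_p$ empty and insert all singletons.
    Then work in rounds.
    In each round, for every union $U$ of two sets stored at the start of the round, not necessarily distinct, and every $S\subseteq U$ with $\abs S\le k$, insert $M(S,\co U)$ if its order is at most $k$.
    This set is branched by Lemma~\ref{lem:union}.
    Stop after a round that changes nothing.
    Stored sets only grow, so there are at most $n\abs\PP+1$ rounds, and the running time is $\gamma n^{O(k)}$.

    We claim that, at the end, every branched set $X$ is contained in a stored set.
    This is clear if $\abs X\le1$.
    Otherwise $X$ is the union of two smaller branched sets, so by induction it is contained in a union $U$ of two stored sets.
    As $\kappa(X,\co U)\le f(X)\le k$, Lemma~\ref{lem:terminals}(i) gives $S\subseteq X$ with $\abs S\le k$ such that $M(S,\co U)$ contains $X$ and has order at most $k$.
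    The last round inserted this set, which proves the claim.

    Thus $V$ is branched if and only if it is stored.
    In that case, the two subtrees below the root of its tree give a branch-decomposition of width at most $k$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
The set $W$ is arbitrary, so our cuts may be very unbalanced in $V$.
This is harmless, because we bound the number of recursive calls and not the depth of the recursion.
Korhonen and Oum also obtain a faster algorithm for matroids by using matroid intersection~\cite[Theorem~1.2]{KO}.
We have not tried to reproduce that refinement.

The factor $2^{O(k^2)}$ has the same origin in Sections~\ref{sec:find} and~\ref{sec:small}: both enumerate the pairs in $\PP$ on a ground set of size $2^{O(k)}$.
A positive answer to the following question, which is close to one raised in~\cite{KO}, would have to avoid this enumeration.

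\begin{problem}
    Can one decide whether $\bw(f)\le k$ with $2^{o(k^2)}n^{O(1)}$ evaluations of $f$?
\end{problem}

\end{document}
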